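\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\s}{\mathcal{S}}
\newcommand{\cs}{\overline{\mathcal{S}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\title{Minimum degree, independence number, and the\\ minimum number of distinct eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two upper bounds are established for the minimum number $q(G)$ of distinct eigenvalues among the real symmetric matrices described by a graph $G$. It is shown that, for an absolute constant $C$, every graph of order $n$, minimum degree $\delta$ and independence number $\alpha$ satisfies $q(G)\le Cn/(\delta+1)$ and $q(G)\le C\alpha$. No connectivity is assumed. Rigid linkages show that both bounds are best possible apart from the value of $C$. The matrices constructed have the Strong Spectral Property, and the minimum number of distinct eigenvalues under that property is thereby determined, within a constant factor, for every regular graph. The main tool is a gluing theorem in which a connected subgraph plays the part of several vertices, one for each of its eigenvalues.
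\\
{\bf Key words.} Inverse Eigenvalue Problem, Distinct Eigenvalues, Minimum Degree, Independence Number, Strong Spectral Property
\end{abstract}

\section{Introduction}\label{intro}

All graphs in this paper are finite, simple and undirected, and all matrices are real. Graph terminology follows \cite{D17}. The minimum degree and the independence number of $G$ are written $\delta(G)$ and $\alpha(G)$, and $N(X)$ is the set of vertices having a neighbor in $X$. A \emph{non-neighbor} of $v$ is a vertex other than $v$ that is not adjacent to $v$.

Let $\Sym(X)$ be the space of symmetric matrices indexed by a set $X$. For a graph $G$ of order $n$, the set $\s(G)$ consists of the matrices in $\Sym(V(G))$ whose nonzero off-diagonal entries are exactly those on the edges of $G$. Its linear span is $\cs(G)$. The \emph{inverse eigenvalue problem} for $G$ asks which spectra occur in $\s(G)$. A central parameter in that problem is $q(G)$, the least number of distinct eigenvalues of a matrix in $\s(G)$ \cite{AACFMN13}.

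\begin{defn}[\cite{SSP17}]
A matrix $A\in\s(G)$ has the \emph{Strong Spectral Property} (SSP) if $X=O$ is the only symmetric matrix that commutes with $A$ and vanishes on the diagonal and on the edges of $G$. The least number of distinct eigenvalues of a matrix in $\s(G)$ with the SSP is $q_S(G)$.
\end{defn}

Clearly $q(G)\le q_S(G)$. We set $q_S(G)=0$ if $G$ has no vertices.

Ferrero et al.\ \cite{RL19} obtained lower bounds on $q(G)$ from linkages. A family of $t$ disjoint paths is a \emph{rigid linkage} if one end of each path can be chosen so that no other family of disjoint paths joins the chosen ends to the opposite ends. They proved that a rigid linkage with $t$ paths and $k$ vertices forces $q(G)\ge k/t$, and that the forcing chains of a zero forcing set form a spanning rigid linkage. Thus a graph that is long and thin needs many eigenvalues. We are concerned with the opposite question, namely which conditions on a graph guarantee that few eigenvalues suffice.

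For a single eigenvalue the corresponding question is well understood. Lov\'asz, Saks and Schrijver \cite{LSS89} showed that a $k$-connected graph allows an eigenvalue of multiplicity $k$. Hall \cite{Hall26} replaced connectivity by minimum degree, settling the Delta Conjecture. This gives $q(G)\le n-\delta(G)+1$. Barrett et al.\ \cite{SSP17} proved that $q(G)\le\lceil n/2\rceil$ for Hamiltonian graphs, and that $q_S(G)\le 2\chi(\overline G)$, where $\chi(\overline G)$ is the least number of cliques covering $V(G)$. Constant bounds are known for structured classes such as cographs \cite{Cograph26}, and for graphs with very few missing edges \cite{BFFNRT24}. None of these results gives $q(G)=o(n)$ as $\delta(G)\to\infty$, or bounds $q(G)$ when $\alpha(G)=2$.

We prove that there is an absolute constant $C$ such that every graph $G$ of order $n$ satisfies
\begin{equation}\label{main}
q(G)\le q_S(G)\le \frac{Cn}{\delta(G)+1}
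\qquad\text{and}\qquad
q(G)\le q_S(G)\le C\,\alpha(G)
\end{equation}
(Corollary \ref{mindeg} and Theorem \ref{alpha}). The Delta Conjecture concerns the largest multiplicity. The first inequality says that the \emph{average} multiplicity can be made proportional to $\delta(G)$. The second replaces the clique cover number by the independence number.

In Section \ref{s:glue} we prove a gluing theorem that bounds $q_S(G)$ by a sum over graphs whose vertices are connected subgraphs of $G$. In Section \ref{s:dense} we treat the nearly complete graphs that will appear in this sum. Section \ref{s:bundle} finds such graphs by a random coloring, and Section \ref{s:degree} absorbs the vertices that are left over. The independence number is treated in Section \ref{s:alpha}. In Section \ref{s:sharp} we show that both bounds in \eqref{main} have the correct order.

The rest of this section records the standard facts that we use. For a symmetric matrix $A$, let $\T(A)=\{\Omega A-A\Omega:\Omega^\top=-\Omega\}$. This is the tangent space at $A$ to the manifold of matrices cospectral with $A$. Its orthogonal complement consists of the symmetric matrices that commute with $A$, which gives the next observation.

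\begin{obs}[\cite{SSP17}]\label{tangent}
A matrix $A\in\s(G)$ has the SSP if and only if $\cs(G)+\T(A)=\Sym(V(G))$.
\end{obs}

\begin{prop}[\cite{SSP17}]\label{basic}
Let $G$ be a graph of order $n$.
\begin{itemize}
\item[\rm (i)] If $H$ is a spanning subgraph of $G$, then $q_S(G)\le q_S(H)$.
\item[\rm (ii)] If $X_1,\dots,X_k$ partition $V(G)$, then $q_S(G)\le\sum_i q_S(G[X_i])$. In particular, $q_S(G)\le n$.
\end{itemize}
\end{prop}

Part (i) is the supergraph theorem \cite[Theorem 10]{SSP17}. Part (ii) follows from (i), since a direct sum of SSP matrices with disjoint spectra has the SSP \cite[Theorem 34]{SSP17}.

We also use the Chernoff bounds. If $X$ is a sum of independent $\{0,1\}$-valued random variables, then $\Pr(X\le\mu/2)\le e^{-\mu/8}$ whenever $\E X\ge\mu\ge0$, and $\Pr(X\ge2\mu)\le e^{-\mu/3}$ whenever $\E X\le\mu$.

\section{Gluing along connected subgraphs}\label{s:glue}

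In this section we show that a connected set of $k$ vertices can serve as a vertex in $k$ different graphs at once. The closest earlier results are the minor monotonicity theorem of \cite{Minors20} and the work of Lin, Oblak and \v{S}migoc \cite{LOS23} on adding edges to a direct sum whose summands share eigenvalues.

\begin{defn}
A \emph{cell} of $G$ is a nonempty set of vertices that induces a connected subgraph. For disjoint cells $B$ and $B'$, let
\[c(B,B')=\max\{|B\cap N(B')|,\ |B'\cap N(B)|\}.\]
Suppose that a collection of pairwise disjoint cells is given, together with a finite indexed family $(M_y)_{y\in Y}$ of sets of these cells. Write $s(B)$ for the number of indices $y$ with $B\in M_y$, and $t(B,B')$ for the number with $B,B'\in M_y$. The \emph{quotient} $H_y$ is the graph on $M_y$ in which $B$ and $B'$ are adjacent when $c(B,B')\ge t(B,B')$. The family is an \emph{allocation} for $G$ if the cells partition $V(G)$ and $s(B)=|B|$ for every cell $B$.
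\end{defn}

The first step is to give each cell one eigenvalue for each set that contains it. The manifolds in the proof are analogues, for trees, of Tomei's manifolds of tridiagonal matrices \cite{Tomei84}.

\begin{lem}\label{generic}
Let $(M_y)_{y\in Y}$ be an allocation for $G$, and let $T_B$ be a spanning tree of $G[B]$ for each cell $B$. There are distinct numbers $\lambda_y$ and matrices $A_B\in\s(T_B)$ with spectrum $\{\lambda_y:B\in M_y\}$ whose unit eigenvectors $p_{B,y}$ have the following properties.
\begin{itemize}
\item[\rm (i)] For each $B$, the map $Z\mapsto(p_{B,y}^\top Zp_{B,y})_{y:\,B\in M_y}$ from $\cs(T_B)$ to $\R^{|B|}$ is onto.
\item[\rm (ii)] If $c(B,B')\ge t(B,B')\ge1$, then there is a set $F(B,B')$ of $t(B,B')$ edges $uu'$, with $u\in B$ and $u'\in B'$, for which the square matrix
\[\Phi_{B,B'}=\big[\,p_{B,y}(u)\,p_{B',y}(u')\,\big]_{uu'\in F(B,B'),\ y:\,B,B'\in M_y}\]
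is invertible.
\end{itemize}
\end{lem}

\begin{proof}
On the matrices in $\cs(T_B)$ with simple spectrum, the eigenvalues are analytic functions, and their derivative is the map in (i). By Sard's theorem, almost every choice of the $\lambda_y$ gives a regular value for all cells at once. Fix such a choice. Then the matrices in $\cs(T_B)$ with spectrum $\{\lambda_y:B\in M_y\}$ form a real analytic manifold, and (i) holds at each of its points.

Rotating a diagonal matrix in the coordinate plane of an edge of $T_B$ gives a curve in this manifold that exchanges two diagonal entries. These transpositions generate all permutations of $B$. Hence all diagonal matrices with the given spectrum lie in one connected component $\mathcal M_B$.

The product $\prod_B\mathcal M_B$ is a connected analytic manifold. Finitely many analytic functions on it, none identically zero, are therefore simultaneously nonzero at some point. The entry of $A_B$ on an edge of $T_B$ is not identically zero, as the rotations show. The function $p_{B,y}(u)^2$ is analytic and equals $1$ at a suitable diagonal matrix. In particular, some point of $\mathcal M_B$ has eigenvectors with no zero entries.

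Now let $B,B'$ be as in (ii), with common indices $y_1,\dots,y_t$. By symmetry we may choose $F(B,B')=\{u_1u_1',\dots,u_tu_t'\}$ with $u_1,\dots,u_t\in B$ distinct. The function $(\det\Phi_{B,B'})^2$ does not depend on the signs of the eigenvectors, and it is analytic. Take $A_B$ diagonal with $\lambda_{y_i}$ in position $u_i$, and take $A_{B'}$ to have eigenvectors with no zero entries. Then $\Phi_{B,B'}$ is diagonal and invertible, so this function is not identically zero either.
\end{proof}

\begin{thm}\label{glue}
If $(M_y)_{y\in Y}$ is an allocation for $G$, then $q_S(G)\le\sum_{y\in Y}q_S(H_y)$.
\end{thm}

\begin{proof}
We may assume that no $M_y$ is empty. Apply Lemma \ref{generic}, and let $G'$ be the spanning subgraph of $G$ formed by the trees $T_B$ and the edge sets $F(B,B')$. Put $A_0=\bigoplus_BA_B\in\cs(G')$. Let $P_y$ be the matrix whose columns are the vectors $p_{B,y}$ for $B\in M_y$, extended by zeros. Then $P=[P_y]_{y\in Y}$ is orthogonal, and $P^\top A_0P=\Lambda:=\bigoplus_y\lambda_yI$.

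Let $\Omega$ range over the skew-symmetric matrices whose diagonal blocks are zero, and let $h_y\in\Sym(M_y)$. Since the $\lambda_y$ are distinct, the map
\[(\Omega,(h_y))\longmapsto Pe^{\Omega}\Big(\Lambda+\bigoplus_yh_y\Big)e^{-\Omega}P^\top\]
has an invertible derivative at the origin. It thus provides analytic coordinates near $A_0$. Write $h(A)=(h_y(A))_y$ for the second coordinate. Then $A$ is similar to $\bigoplus_y(\lambda_yI+h_y(A))$, and
\[h_y(A_0)=O,\qquad Dh_y(A_0)Z=P_y^\top ZP_y.\]

Varying $\Omega$ preserves the spectrum, so $\T(A)$ contains the kernel of $Dh(A)$. Conjugating the $h_y$ by orthogonal matrices also preserves the spectrum, so $Dh(A)\T(A)$ contains $\bigoplus_y\T(h_y(A))$. By Observation \ref{tangent}, a matrix $A\in\s(G')$ near $A_0$ therefore has the SSP provided that
\begin{equation}\label{span}
Dh(A)\,\cs(G')+\bigoplus_y\T(h_y(A))=\bigoplus_y\Sym(M_y).
\end{equation}

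For $Z\in\cs(G')$, the $(B,B)$-entry of $P_y^\top ZP_y$ is $p_{B,y}^\top Z[B]\,p_{B,y}$. Its $(B,B')$-entry is
\[\sum_{uu'\in F(B,B')}z_{uu'}\,p_{B,y}(u)\,p_{B',y}(u')\]
if $B$ and $B'$ are adjacent in $H_y$, and is zero otherwise. By Lemma \ref{generic}, $Dh(A_0)$ maps $\cs(G')$ onto $\bigoplus_y\cs(H_y)$.

Choose $X_y\in\s(H_y)$ with the SSP and with $q_S(H_y)$ distinct eigenvalues. Choose $Z_0\in\cs(G')$ with $Dh(A_0)Z_0=(X_y)_y$. The entry of $Z_0$ on an edge of $F(B,B')$ is a nontrivial linear combination of the $(B,B')$-entries of the $X_y$, and those entries are nonzero. After multiplying the $X_y$ by generic nonzero scalars, we may assume that $Z_0$ is nonzero on all these edges.

For $Z\in\cs(G')$ and orthogonal matrices $U_y$, define
\[\Psi(\eps,Z,(U_y))=\big(\eps^{-1}h_y(A_0+\eps Z)-U_yX_yU_y^\top\big)_{y\in Y}.\]
This map extends analytically to $\eps=0$, and it vanishes at $(0,Z_0,(I))$. At that point its derivative in $(Z,(U_y))$ has image $\bigoplus_y(\cs(H_y)+\T(X_y))=\bigoplus_y\Sym(M_y)$. By the implicit function theorem, for every small $\eps>0$ there is a nearby zero of $\Psi$ at which this derivative is still onto.

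The corresponding matrix $A=A_0+\eps Z$ lies in $\s(G')$ and satisfies \eqref{span}, so it has the SSP. Its eigenvalues are those of the matrices $\lambda_yI+\eps X_y$. Hence $q_S(G')\le\sum_yq_S(H_y)$, and Proposition \ref{basic} completes the proof.
\end{proof}

\begin{ex}
Partition $V(G)$ into cells. Take one set consisting of all the cells, and $|B|-1$ copies of $\{B\}$ for each cell $B$. The first quotient is the graph $H$ obtained by contracting the cells, so $q_S(G)\le q_S(H)+|V(G)|-|V(H)|$. This special case also follows from \cite{Minors20}. In our applications, by contrast, almost all of the sets will be large.
\end{ex}

\section{Nearly complete graphs}\label{s:dense}

In this section we bound $q_S$ for the quotients that will arise. The first lemma alternates the sequential construction of orthogonal representations from \cite{LSS89} with the passage from a projection $P$ to $I-P$.

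\begin{lem}\label{dense}
Let $H$ be a graph of order $n\ge2$ in which each vertex has at most $n/24$ non-neighbors. Then $\s(H)$ contains an orthogonal projection with the SSP and with rank at least $n/2$, in which every set of at most $n/3$ columns is independent. In particular, $q_S(H)\le2$.
\end{lem}

\begin{proof}
We use induction on $n$. Let $\Delta$ be the largest number of non-neighbors of a vertex. If $\Delta=0$, take $I-\frac1nJ$, where $J$ is the all-ones matrix. So assume that $\Delta\ge1$, which gives $n\ge24$.

Following Lov\'asz \cite{Lov66}, split $V(H)$ into four parts so as to minimize the number of non-edges within parts. Each vertex then has at most $\Delta/4$ non-neighbors in its own part. Take a set $W$ of $w=\lceil n/4\rceil$ vertices from a largest part. The induction hypothesis applies to $H[W]$ and gives a projection of some rank $\rho$. Write it as $Z_W^\top Z_W$, where $Z_W$ has columns $z_u\in\R^\rho$ and $Z_WZ_W^\top=I$. Then $w\ge\rho\ge w/2\ge3\Delta$. Also, any $2\Delta$ of the $z_u$ are independent, because $2\Delta\le w/3$.

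Order $V(H)$ with $W$ first, and choose vectors $z_v$ for $v\in F:=V(H)\setminus W$ in this order. Let $X_v$ be the orthogonal complement of the span of the vectors of the earlier non-neighbors of $v$. Then $\dim X_v\ge2\Delta$. By avoiding finitely many proper subspaces of $X_v$, choose $z_v\in X_v$ so that:
\begin{itemize}
\item $z_v$ lies in a subspace spanned by earlier vectors only if all of $X_v$ does;
\item $z_v$ is orthogonal to an earlier vector only if all of $X_v$ is.
\end{itemize}
By the first condition, any $2\Delta$ of the vectors remain independent. Since $\Delta+1\le2\Delta$, the vector of an earlier neighbor $u$ of $v$ is not in $X_v^\perp$. So $z_u^\top z_v\ne0$ by the second condition.

We claim that any $\rho+\Delta$ of the vectors $z_v$ with $v\in F$ span $\R^\rho$. Suppose instead that they are all orthogonal to some $x\ne0$. At least $\Delta+1$ of them lie in the span of those among them that were chosen earlier. For each such $v$ we have $X_v\subseteq x^\perp$, so $x$ is a combination of the vectors of the earlier non-neighbors of $v$. Any two of these expressions for $x$ involve at most $2\Delta$ vectors, so they coincide. A vertex whose coefficient is nonzero then has $\Delta+1$ non-neighbors. This contradiction proves the claim.

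Next we correct the vectors so that they form a projection. For a matrix $Z$ with $\rho$ rows and with columns $z_v$, put
\[\Theta(Z)=\big(ZZ^\top-I,\ (z_u^\top z_v)_{uv\in E(\overline H)}\big).\]
Suppose that $\Theta(Z)=0$ and $P=Z^\top Z\in\s(H)$. The derivative of the first component is onto, and its kernel is $\{Z\Omega:\Omega^\top=-\Omega\}$. In the direction $Z\Omega$, the derivative of $P$ is $P\Omega-\Omega P$. So by Observation \ref{tangent}, $P$ has the SSP if and only if $D\Theta(Z)$ is onto. The same statement holds for $H[W]$.

Now consider
\[\Theta_\eps(Z_W,Z_F)=\big(Z_WZ_W^\top+\eps^2Z_FZ_F^\top-I,\ (z_u^\top z_v)_{uv\in E(\overline H)}\big).\]
The vectors chosen above form a zero of $\Theta_0$, and the derivative there is block triangular. The first component and the non-edges within $W$ involve only $Z_W$, and their derivative is onto by the SSP for $H[W]$. For $v\in F$, the equations pairing $v$ with its earlier non-neighbors involve no later vector. Their derivative in $z_v$ is onto, by independence.

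Hence, for small $\eps\ne0$, there is a nearby zero of $\Theta_\eps$ at which the derivative is onto. The nonzero inner products and the spanning claim persist there. Put $Z=[Z_W\ \ \eps Z_F]$. The maps $\Theta$ and $\Theta_\eps$ differ only by rescaling variables and equations, so $P=Z^\top Z$ is a projection in $\s(H)$ with the SSP.

Finally, $I-P$ lies in $\s(H)$, has the SSP, and has rank $n-\rho\ge n/2$. A nonzero null vector of $I-P$ has the form $Z^\top x$. By the claim, the number of its nonzero entries is greater than
\[n-w-\rho-\Delta\ge n-2w-\frac n{24}\ge\frac{11n}{24}-\frac32\ge\frac n3.\]
Thus $I-P$ is the required matrix.
\end{proof}

The families of cells that we find in Section \ref{s:bundle} will meet the requirements of an allocation only up to constant factors. The next lemma corrects this. From now on, fix
\[K=4096,\qquad \eta_1=\frac1{192K},\qquad \eta_0=\frac{\eta_1}{8K}.\]

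\begin{defn}
A \emph{bundle system} in $G$ is a collection of pairwise disjoint cells, together with an indexed family $(M_a)$ of sets of these cells, called \emph{bundles}. Two cells are \emph{joined} if $c(B,B')\ge t(B,B')/2$. The system is \emph{$\eta$-dense} if each member of each bundle $M_a$ is joined to all but at most $\eta|M_a|$ of the other members.
\end{defn}

\begin{lem}\label{refine}
For each $0<\eta\le1$ there are an integer $Q$ and a number $\gamma>0$ with the following property. Let $(M_a)$ be an $\eta$-dense bundle system in which $s(B)\le|B|\le Ks(B)$ for every cell $B$. Then subsets $M_{a,1},\dots,M_{a,Q}$ of each bundle $M_a$ can be chosen at random so that:
\begin{itemize}
\item[\rm (i)] The union of $M_{a,1},\dots,M_{a,Q}$ is $M_a$, and each cell $B$ lies in exactly $|B|$ of the sets $M_{a,j}$ in all.
\item[\rm (ii)] For each $(a,j)$, with probability at least $1-(|M_a|+1)e^{-\gamma|M_a|}$, we have $|M_{a,j}|\ge|M_a|/(2Q)$ and each vertex of $H_{a,j}$ has at most $8K\eta|M_{a,j}|$ non-neighbors.
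\end{itemize}
Here the quotients $H_{a,j}$ are those of the family $(M_{a,j})$.
\end{lem}

\begin{proof}
Let $Q=\lceil2K^2/\eta\rceil$. For $B\in M_a$ choose integers $1\le k(B,a)\le K$ with $\sum_ak(B,a)=|B|$. Independently for all pairs $(B,a)$, put $B$ into a uniformly random selection of $k(B,a)$ of the sets $M_{a,1},\dots,M_{a,Q}$. Then (i) holds.

Fix $(a,j)$. Each member of $M_a$ enters $M_{a,j}$ with probability between $1/Q$ and $K/Q$. So $|M_{a,j}|\ge|M_a|/(2Q)$, except with probability at most $\exp(-|M_a|/(8Q))$.

Fix $B\in M_a$, and condition on all the choices made for $B$, assuming that $B\in M_{a,j}$. For $B'\in M_a\setminus\{B\}$, the events ``$B'$ is a non-neighbor of $B$ in $H_{a,j}$'' are independent. Each has probability at most $K/Q$.

Suppose that $B'$ is joined to $B$, and let $t=t(B,B')$ be the number of bundles containing both. Given that $B'\in M_{a,j}$, let $X$ count the other sets $M_{a',j'}$ that contain both cells. There are at most $tK$ candidates, and each contains $B'$ with probability at most $K/Q$. The two cells are nonadjacent only if $X\ge c(B,B')\ge t/2$. By Markov's inequality, this has conditional probability at most $2K^2/Q\le\eta$.

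At most $\eta|M_a|$ cells of $M_a$ are not joined to $B$. So the expected number of non-neighbors of $B$ is at most $\mu=2K\eta|M_a|/Q$, and the actual number is less than $2\mu$ except with probability $e^{-\mu/3}$. Since $2\mu=8K\eta\cdot|M_a|/(2Q)$, a union bound over $B$ gives (ii).
\end{proof}

\begin{cor}\label{pendant}
There are constants $n_0$ and $C_0$ with the following property. Let $H$ be a graph of order $n\ge n_0$ in which each vertex has at most $\eta_1n$ non-neighbors. If $H^+$ is obtained by attaching fewer than $K$ pendant vertices to each vertex of $H$, then $q_S(H^+)\le C_0$.
\end{cor}

\begin{proof}
Let each vertex of $H$ form a cell with its pendant vertices, and take one bundle containing all cells. This system is $\eta_1$-dense. If $n$ is large, then with positive probability Lemma \ref{refine} gives an allocation in which all $Q$ sets satisfy (ii) and have at least two members. As $8K\eta_1=1/24$, Lemma \ref{dense} applies to every quotient. Theorem \ref{glue} gives $q_S(H^+)\le2Q$.
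\end{proof}

\section{Bundle systems from random colorings}\label{s:bundle}

In this section we find a dense bundle system in any graph of large minimum degree. The cells come from the color classes of a random coloring, an idea that has also been used for rigidity of graphs \cite{KLM23}. Our color classes need not be connected. What we use instead is that adjacent vertices usually select the same component of a class.

\begin{defn}
Let $R$ be a graph whose vertices are linearly ordered, and let $U\subseteq V(R)$. For $x\in V(R)$, let $r_U(x)$ be the least vertex in the union of the components of $R[U]$ that contain $x$ or a neighbor of $x$. Put $r_U(x)=\infty$ if there is no such component. An edge $xy$ \emph{agrees} on $U$ if $r_U(x)=r_U(y)\ne\infty$.
\end{defn}

The next lemma is a vertex version of the sampling lemma of Karger, Klein and Tarjan \cite{KKT95}. Its proof is a backwards analysis in the manner of Chan \cite{Chan98}.

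\begin{lem}\label{sample}
Let $R$ have order $n$, and let $U$ contain each vertex independently with probability $p\in(0,1)$. The expected number of edges that do not agree on $U$ is at most $2n/p$.
\end{lem}

\begin{proof}
Fix a vertex $x$. Call a neighbor $y$ of $x$ \emph{pivotal} for a set $U'$ if $y\in U'$ and $r_{U'}(x)<r_{U'\setminus\{y\}}(x)$. If $r_{U'}(x)\ne\infty$, take a shortest path from $x$ to $r_{U'}(x)$ whose vertices other than $x$ lie in $U'$. This path contains every pivotal vertex, and it contains at most one neighbor of $x$. So each set $U'$ has at most one pivotal vertex.

If $y$ is a neighbor of $x$ and $r_U(y)<r_U(x)$, then $y\notin U$ and $y$ is pivotal for $U\cup\{y\}$. Consequently,
\[\sum_{y\sim x}\Pr\big(r_U(y)<r_U(x)\big)\le\frac{1-p}{p}\sum_{y\sim x}\Pr(y\text{ is pivotal for }U)\le\frac1p.\]
Summing over $x$, the expected number of edges with $r_U(x)\ne r_U(y)$ is at most $n/p$. The expected number with $r_U(x)=r_U(y)=\infty$ is at most $\sum_x\deg(x)(1-p)^{\deg(x)}\le n/p$.
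\end{proof}

For a positive multiple $\delta$ of $64$, put
\begin{equation}\label{param}
d=\frac\delta{64},\qquad\theta=\frac{\eta_0}{64},\qquad m=\Big\lfloor\frac{\theta d}{36}\Big\rfloor.
\end{equation}
We write $\vol_R(B)$ for the sum of the degrees in $R$ of the vertices of $B$.

\begin{prop}\label{local}
Assume that $m\ge1$. Let $R$ be a graph of order $n\ge1$ with minimum degree at least $d$ and with at most $\delta n$ edges. Then $R$ has an $\eta_0$-dense bundle system with at least one bundle, whose cells can be colored with $m$ colors so that:
\begin{itemize}
\item[\rm (i)] each bundle has at least $m/4$ members, and they have distinct colors;
\item[\rm (ii)] each cell satisfies $s(B)\le|B|$ and $|B|+\vol_R(B)/\delta\le48s(B)$.
\end{itemize}
\end{prop}

\begin{proof}
Color the vertices independently. Each vertex receives each of the $m$ colors with probability $1/(2m)$, and is left uncolored with probability $1/2$. Let $U_i$ be the $i$th color class, and write $r_i=r_{U_i}$. Call an edge \emph{good} if it agrees on all but at most $\theta m$ of the classes. By Lemma \ref{sample}, the number $b$ of edges that are not good satisfies $\E b\le4m^2n/(\theta m)=4mn/\theta$.

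A \emph{star} is a set of $m$ uncolored vertices that are joined by good edges to a common vertex, its \emph{center}. Take a maximal family of disjoint stars, where centers are unrestricted and may be repeated. Let $W$ be the set of uncolored vertices in no star of the family. Every vertex has fewer than $m$ good edges to $W$, so $d|W|\le mn+2b$. The expected number of vertices in the stars is therefore at least
\[\frac n2-\frac{9mn}{\theta d}\ge\frac n4.\]
Fix a coloring for which the number $k$ of stars satisfies $mk\ge n/4$.

Consider a star $a$ with center $w$. By averaging, its vertices can be numbered $y_1,\dots,y_m$ so that $wy_i$ agrees on $U_i$ for at least $(1-\theta)m$ values of $i$. For each such $i$, the vertex $y_i$ has a neighbor in the component of $R[U_i]$ that contains $r_i(w)$. Add $y_i$ to that component. Once this has been done for all stars, the components, with their added vertices, are disjoint colored cells. Let the bundle $M_a$ consist of the cells that received a vertex from $a$. Its members have distinct colors, and $s(B)\le|B|$ for every cell.

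For distinct $B,B'\in M_a$, call the triple $(a,B,B')$ \emph{witnessed} if the vertex that $a$ gave to $B$ has a neighbor in $B'$. If $B$ and $B'$ have colors $i$ and $j$, this holds whenever $wy_i$ agrees on $U_j$. So at most $\theta m^2k$ triples are not witnessed.

The stars are disjoint, so $c(B,B')$ is at least the number of witnessed triples $(a,B,B')$. If $B$ and $B'$ are not joined, then more than half of their $t(B,B')$ triples are not witnessed. It follows that at most $2\theta m^2k$ triples $(a,B,B')$ have $B$ and $B'$ not joined.

Call a pair $(a,B)$ with $B\in M_a$ an \emph{incidence}. There are at least $7mk/8$ incidences. First, simultaneously delete every incidence $(a,B)$ for which more than $\eta_0m/4$ other members of $M_a$ are not joined to $B$. This deletes at most $8\theta mk/\eta_0=mk/8$ incidences. Then repeat the following operations for as long as possible.
\begin{itemize}
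\item Discard a bundle that has fewer than $m/4$ members.
\item Discard a cell $B$ for which $48s(B)<|B|+\vol_R(B)/\delta$, removing it from every bundle.
\end{itemize}
The first operation deletes at most $mk/4$ incidences in all. The second deletes at most $(n+2n)/48\le mk/4$, since $R$ has at most $\delta n$ edges. So some incidences remain, and the resulting system satisfies (i) and (ii).

Deletions do not change $c(B,B')$ and do not increase $t(B,B')$. Hence joined cells stay joined. Each member of a remaining bundle $M_a$ is thus joined to all but at most $\eta_0m/4\le\eta_0|M_a|$ of the others.
\end{proof}

\section{Minimum degree and the number of distinct eigenvalues}\label{s:degree}

In this section we prove the first bound in \eqref{main}. Repeated use of Proposition \ref{local} leaves some vertices outside all cells. The neighbors of such a vertex may be scattered among unrelated cells, or may themselves be left over. We add some of these vertices to the cells and organize the others into trees, which become pendant vertices of the quotients. The theorem allows a few vertices of small degree, since this is needed in Section \ref{s:alpha}.

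\begin{thm}\label{degree}
There is an absolute constant $C_1$ with the following property. If $G$ is a graph of order $n$, $\delta>0$, and $\ell$ is the number of vertices of degree less than $\delta$, then
\[q_S(G)\le C_1\Big(\frac n\delta+\ell\Big).\]
\end{thm}

\begin{proof}
Since $q_S(G)\le n$, we may assume that $\delta$ exceeds any given absolute constant. Rounding down, we may also assume that $\delta$ is a multiple of $64$. Let $d$, $\theta$ and $m$ be as in \eqref{param}.

Let each vertex $v$ select $\min\{\deg(v),\delta\}$ of its edges, and delete all unselected edges. This does not change $\ell$, and by Proposition \ref{basic} it does not decrease $q_S$. So we may assume that every subgraph of order $k$ has at most $\delta k$ edges.

\medskip\noindent
\emph{Step 1: cells and deferred vertices.}
Start with $R=G$ and repeat the following until $R$ is empty. If $R$ has a vertex of degree less than $d$, remove one such vertex and call it \emph{deferred}. Otherwise apply Proposition \ref{local} to $R$, and remove all the cells that it provides.

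The cells and bundles from all rounds together form an $\eta_0$-dense bundle system $(M_a)$ in $G$, colored with $m$ colors. Since $\sum_Bs(B)\le n$, there are at most $4n/m$ bundles. Each cell $B$ has $s(B)\le|B|\le48s(B)$, and it has at most $48\delta s(B)$ edges to vertices deferred after its removal. Each deferred vertex has fewer than $d$ neighbors removed after it.

\medskip\noindent
\emph{Step 2: tokens.}
Let $L=48\cdot64=3072$. For each $B\in M_a$ and $1\le l\le L$, create a \emph{token} $(B,a,l)$ of $B$. Its \emph{type} is the pair consisting of the color of $B$ and $l$. There are $mL\le\delta/8$ possible types.

Arrange the edges from $B$ to vertices deferred later so that edges with the same deferred end are consecutive. Deal them cyclically to the $Ls(B)$ tokens of $B$. Each token receives at most $d$ edges. Since $|B|\le Ls(B)$, edges with the same deferred end go to distinct tokens.

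A \emph{source} is a token or a deferred vertex. The \emph{list} of a deferred vertex $v$ consists of the tokens that received an edge at $v$, together with the neighbors of $v$ deferred before $v$. Each source is on at most $d$ lists. If $\deg(v)\ge\delta$, then the list of $v$ has more than $\delta-d$ entries, and we shorten it to exactly $7\delta/8$ entries. If $\deg(v)<\delta$, we make the list empty.

Process the deferred vertices in their order of removal. A vertex $v$ \emph{fails} if its list is empty, or if more than $\delta/4$ of the sources on its list have already been picked. A vertex that fails picks nothing and receives an arbitrary type.

If $v$ does not fail, then at least $5\delta/8$ sources on its list have not been picked, and they all have types. Pairing them within types leaves out at most $\delta/8$ of them. So there are $\delta/4$ disjoint pairs, each made of two such sources of the same type. Fix such a family of pairs. The vertex $v$ \emph{picks} both members of a uniformly random pair from the family, and takes their type. Note that no source is picked twice.

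Let $v$ have a nonempty list. For an earlier deferred vertex $u$, let $X_u\in\{0,1,2\}$ be the number of sources on the list of $v$ that $u$ picks. Let $\mu_u$ be $4/\delta$ times the number of sources on both lists. Given the history before $u$, the expectation of $X_u$ is at most $\mu_u$. Moreover, $\sum_u\mu_u\le4d=\delta/16$. Since $2^{x/2}\le1+x/2$ for $0\le x\le2$, the sum $X=\sum_uX_u$ satisfies
\[\E\,2^{X/2}\le\prod_u(1+\mu_u/2)\le e^{\delta/32}.\]
Thus $v$ fails with probability at most $e^{\delta/32}2^{-\delta/8}\le e^{-\delta/20}$. Fix an outcome in which the number $f$ of vertices that fail satisfies
\begin{equation}\label{fail}
f\le\ell+ne^{-\delta/20}.
\end{equation}

\medskip\noindent
\emph{Step 3: enlarged cells and trees.}
Say that each token \emph{carries} itself, and go through the deferred vertices in order again. Suppose that $v$ picked two sources that carry tokens of the same cell $B$. Then add $v$ to $B$, let $v$ carry one of the two tokens, and discard the other. Every deferred vertex that is not added to a cell in this way is \emph{free}, and carries no token.

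A source has the same type as any token that it carries. If a source on the list of $v$ carries a token of $B$, then $v$ has a neighbor in $B$. Hence the enlarged cells are connected. Each addition to $B$ discards a different token of $B$, so now
\[s(B)\le|B|\le(48+L)s(B)\le Ks(B).\]
Enlarging cells does not decrease $c(B,B')$, so the bundle system is still $\eta_0$-dense.

Link each free vertex to the free vertices that it picked. A vertex is picked at most once, and only by a later vertex, so these links form a forest in $G$. Let $T$ be the vertex set of one of its trees, and let $f(T)$ be the number of vertices of $T$ that failed. The vertices of $T$ all have the same type. They picked $2(|T|-f(T))$ sources, of which $|T|-1$ lie in $T$. The other $|T|+1-2f(T)$ sources carry tokens, and we say that $T$ \emph{owns} these tokens.

The tokens owned by $T$ are distinct and have the type of $T$, and no token is owned by two trees. A free vertex contributes at most one token of any given cell $B$, and only if it has a neighbor in $B$. Therefore
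\begin{equation}\label{own}
T\text{ owns at most }c(T,B)\text{ tokens of }B.
\end{equation}
The enlarged cells and the trees partition $V(G)$.

\medskip\noindent
\emph{Step 4: the allocation.}
Apply Lemma \ref{refine}, with $\eta=\eta_0$, to the enlarged cells. Call $(a,j)$ \emph{bad} if the conclusion in part (ii) of that lemma fails. Since $m/4\le|M_a|\le m$, we may fix an outcome with at most $(4Qn/m)(m+1)e^{-\gamma m/4}$ bad pairs.

For each tree $T$, keep all of its tokens if it owns at most $|T|$, and keep $|T|$ of them otherwise. For each kept token $(B,a,l)$, add $T$ to one set $M_{a,j}$ that contains $B$. The tokens of $T$ have the same type, and a bundle has at most one cell of each color. So these tokens belong to distinct bundles, and $T$ is added to distinct sets. Finally, include at most $2f(T)$ copies of the set $\{T\}$, so that $T$ lies in exactly $|T|$ sets. The result is an allocation for $G$.

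Adding the trees does not affect adjacency among the enlarged cells in the quotients. Suppose that $T$ was added to $M_{a,j}$ for a token of $B$. A set containing $T$ contains at most one enlarged cell of the color of $B$, namely the cell of the token used. So $t(T,B)$ is the number of tokens of $B$ kept by $T$. By \eqref{own}, $T$ and $B$ are adjacent in the quotient.

The quotient indexed by $(a,j)$ thus has a spanning subgraph obtained from $H_{a,j}$ by attaching at most $L<K$ pendant vertices to each vertex. If $(a,j)$ is not bad, then $|M_{a,j}|\ge m/(8Q)\ge n_0$ for large $\delta$. Since $8K\eta_0=\eta_1$, Corollary \ref{pendant} shows that $q_S$ of this quotient is at most $C_0$. If $(a,j)$ is bad, then $q_S$ of the quotient is at most its order, which is at most $Km$. Theorem \ref{glue} now gives
\[q_S(G)\le\frac{4Qn}m\Big(C_0+Km(m+1)e^{-\gamma m/4}\Big)+2f.\]
The expression in parentheses is bounded by an absolute constant, and $m$ is at least a fixed positive multiple of $\delta$. The result follows from \eqref{fail}.
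\end{proof}

\begin{cor}\label{mindeg}
There is an absolute constant $C$ such that every graph $G$ of order $n$ satisfies
\[q(G)\le q_S(G)\le\frac{Cn}{\delta(G)+1}.\]
\end{cor}

\begin{proof}
If $\delta(G)=0$, use $q_S(G)\le n$. Otherwise apply Theorem \ref{degree} with $\delta=\delta(G)$ and $\ell=0$.
\end{proof}

\section{An application to the independence number}\label{s:alpha}

In this section we prove the second bound in \eqref{main}. A graph with small independence number can have vertices whose degrees are of very different sizes. We therefore first show that Corollary \ref{mindeg} tolerates pendant vertices.

\begin{lem}\label{leaves}
There is an absolute constant $C_2$ with the following property. If $H$ has order $n$, and $H^+$ is obtained by attaching at most five pendant vertices to each vertex of $H$, then $q_S(H^+)\le C_2n/(\delta(H)+1)$.
\end{lem}

\begin{proof}
Let $\delta=\delta(H)$. Since $q_S(H^+)\le6n$, we may assume that $\delta\ge1$. Let each vertex of $H$ form a cell with its pendant vertices. Independently for each cell $B$, put $B$ into a uniformly random selection of $|B|$ of the sets $M_1,\dots,M_{51}$. This is an allocation for $H^+$.

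Condition on the choice for $B$, and suppose that $B\in M_y$. Each of the at least $\delta$ cells $B'$ with an edge to $B$ lies in $M_y$ with probability at least $1/51$. Given this, the expected number of other sets containing both cells is at most $5\cdot5/50=1/2$. So $B'$ is a neighbor of $B$ in $H_y$ with probability at least $1/102$, independently for different $B'$. Hence $B$ has degree less than $\delta/204$ in $H_y$ with probability at most $e^{-\delta/816}$.

We have $\sum_y|M_y|\le6n$. By Theorem \ref{degree}, the expectation of $\sum_yq_S(H_y)$ is at most $6C_1n\,(204/\delta+e^{-\delta/816})$. Theorem \ref{glue} completes the proof.
\end{proof}

\begin{thm}\label{alpha}
There is an absolute constant $C$ such that every graph $G$ satisfies
\[q(G)\le q_S(G)\le C\,\alpha(G).\]
\end{thm}

\begin{proof}
We prove the inequality with $C=14C_2$ by induction on the order. It is trivial for the graph with no vertices.

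Define sets $V_j$ for $j=|V(G)|,\dots,1,0$ in turn. Let $V_j$ be a largest set, possibly empty, that is disjoint from the sets already defined and in which every vertex has at least $2^j-1$ neighbors. These sets partition $V(G)$. By the maximality of $V_{j+1}$, every nonempty $W\subseteq V_j$ has a vertex with fewer than $2^{j+1}-1$ neighbors in $W$. The greedy algorithm therefore gives
\begin{equation}\label{greedy}
\alpha(G[W])\ge|W|/2^{j+1}\qquad\text{for all }W\subseteq V_j.
\end{equation}

Choose $k$ to maximize $|V_k|2^{-k/2}$, and let $Y=\bigcup_{j<k}V_j$. Then $V_k\ne\emptyset$. Since $\sum_{i\ge1}2^{-i/2}<5/2$, we have
\[\sum_{j\ge k}\frac{|V_j|}{2^j}\le\frac72\cdot\frac{|V_k|}{2^k}\qquad\text{and}\qquad|Y|\le\frac52|V_k|.\]

Assign vertices of $Y$ to neighbors in $V_k$ for as long as possible, giving at most five to each vertex of $V_k$. Let $X$ be the set of unassigned vertices of $Y$, and let $W$ be the set of vertices of $V_k$ that received fewer than five. Then $|W|\ge|V_k|-|Y|/5\ge|V_k|/2$, and there are no edges between $W$ and $X$. By \eqref{greedy},
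\[\alpha(G)\ge\frac{|V_k|}{2^{k+2}}+\alpha(G[X]).\]

Apply Lemma \ref{leaves} to $G[V_k]$, with the assigned vertices as pendant vertices, and to each nonempty $G[V_j]$ with $j>k$. By Proposition \ref{basic} and the induction hypothesis,
\[q_S(G)\le C_2\sum_{j\ge k}\frac{|V_j|}{2^j}+q_S(G[X])\le14C_2\,\frac{|V_k|}{2^{k+2}}+14C_2\,\alpha(G[X])\le14C_2\,\alpha(G).\qedhere\]
\end{proof}

\begin{ex}
Let $G$ be the complement of a triangle-free graph. Then $\alpha(G)\le2$, so $q(G)$ is bounded by an absolute constant. The earlier bound $2\chi(\overline G)$ is unbounded on this family, because triangle-free graphs can have arbitrarily large chromatic number \cite{D17}.
\end{ex}

\section{Sharpness for families of graphs}\label{s:sharp}

In this section we compare our bounds with lower bounds. For $1\le k<n$, let $P_n^k$ be the graph on $\{1,\dots,n\}$ in which distinct vertices $i$ and $j$ are adjacent when $|i-j|\le k$.

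\begin{prop}\label{power}
The connected graph $G=P_n^k$ satisfies $q(G)\ge n/\delta(G)$ and $q(G)\ge\alpha(G)$. Thus both bounds in \eqref{main} are best possible apart from the value of $C$.
\end{prop}

\begin{proof}
We have $\delta(G)=k$ and $\alpha(G)=\lceil n/(k+1)\rceil$. The set $\{1,\dots,k\}$ is a zero forcing set, in which $i$ forces $i+k$ for $i=1,\dots,n-k$. The forcing chains form a spanning rigid linkage with $k$ paths, so $q(G)\ge\lceil n/k\rceil$ by \cite{RL19}.
\end{proof}

For $q_S$, the first bound in \eqref{main} has the correct order on every regular graph. The lower bound below is the edge count of \cite{SSP17}.

\begin{cor}\label{regular}
There is an absolute constant $C$ such that every $k$-regular graph $G$ of order $n$ satisfies
\[\frac n{k+1}\le q_S(G)\le\frac{Cn}{k+1}.\]
\end{cor}

\begin{proof}
The upper bound is Corollary \ref{mindeg}. Let $A\in\s(G)$ have the SSP, with eigenvalue multiplicities $m_1,\dots,m_q$. The space $\T(A)$ has dimension $\binom n2-\sum_i\binom{m_i}2$. By Observation \ref{tangent}, this is at least the number of non-edges of $G$. Hence
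\[kn=2|E(G)|\ge\sum_im_i^2-n\ge\frac{n^2}q-n.\qedhere\]
\end{proof}

The lower bound in Corollary \ref{regular} does not hold for $q$, since hypercubes have $q=2$ \cite{AACFMN13}.

\begin{rem}
The constants produced by these proofs are very large, and we have not tried to optimize them. The sum $\sum_v1/(\deg(v)+1)$ is at most $n/(\delta(G)+1)$, and it is at most $\alpha(G)$ by the Caro--Wei inequality (see \cite{AS16}). A bound on $q_S(G)$ by a constant multiple of this sum would therefore contain both inequalities in \eqref{main}. We do not know whether such a bound holds.
\end{rem}

\end{document}
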